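# Axialvector Sum Rules at Three Loops in Chiral Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isovector axialvector current propagator is determined to three loops, order $p^8$, in $SU(2)\times SU(2)$ chiral perturbation theory, up to two contact terms. This extends the purely axialvector inverse-moment sum rules, previously known to two loops, by one order in the quark mass. Three of the sum rules acquire one new constant each, and all their chiral logarithms are given in closed form. The others involve no new constant. The effect on the determination of ${\cal O}(p^6)$ couplings is discussed.

---

Sum rules for the vector and axialvector spectral functions go back to Weinberg [1] and to Das, Mathur and Okubo [2]. Their quark-mass corrections can be computed in chiral perturbation theory (ChPT) [3]. Golowich and Kambor [4] obtained the axialvector propagators to two loops and derived from them infinite sequences of inverse-moment sum rules. Amorós, Bijnens and Talavera [5] repeated and extended the two-loop calculation. Three-loop results now exist, all for two flavors, for the pion mass and decay constant [6], the vector propagator [7,8] and the scalar propagator [8]. As far as we know, the axialvector propagator has remained at two loops. In this Letter we take it to three loops for two degenerate flavors.

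We do not evaluate three-loop diagrams directly. The absorptive parts follow from the one-loop three-pion current of Colangelo, Finkemeier and Urech [9], whose phase-space integrals were studied numerically there and in Ref. [10]. The mass dependence of the subtraction constants follows from a soft-pion theorem. Theorems of this type are due to Novikov *et al.* [11], and the one we need is the vacuum analogue of the thermal mixing of Dey, Eletsky and Ioffe [12]. Unitarity was used to find leading logarithms of a massless two-point function in Ref. [13]. What is new here is the three-loop propagator, Eqs. (3), (8) and (9), and the sum rules, Eqs. (25)–(28).

Let $A^a_\mu=\bar q\gamma_\mu\gamma_5\frac{\tau^a}{2}q$, and let $M$ and $F$ be the physical pion mass and decay constant. Following Ref. [4], with $s=q^2$, we write

$$
i\!\int\! d^4x\,e^{iqx}\langle0|T A_3^\mu(x)A_3^\nu(0)|0\rangle=(F^2+\hat\Pi^{(0)})g^{\mu\nu}-\frac{F^2q^\mu q^\nu}{s-M^2}+\hat\Pi^{(1)}(q^\mu q^\nu-sg^{\mu\nu}).\tag{1}
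$$

Define $\Pi(s)=\hat\Pi^{(1)}(s)-[\hat\Pi^{(0)}(s)-\hat\Pi^{(0)}(0)]/s$. Then ${\rm Im}\,\Pi=\pi\rho^{(1)}$ and ${\rm Im}\,\hat\Pi^{(0)}=\pi s\bar\rho^{(0)}$, where $\rho^{(1)}$ is the spin-one spectral function and $\bar\rho^{(0)}$ is the spin-zero one without the pion pole. Let ${\cal A}_n$ be the coefficient of $s^{n-1}$ in $\Pi$, and ${\cal Z}_n$ that of $s^n$ in $\hat\Pi^{(0)}$. The axialvector sum rules of Ref. [4] are

$$
{\cal A}_n=\int ds\,\frac{\rho^{(1)}(s)}{s^n}\quad(n\ge2),\qquad {\cal Z}_n=\int ds\,\frac{\bar\rho^{(0)}(s)}{s^n}\quad(n\ge1),\tag{2}
$$

with the QCD spectral functions on the right. Our task is to compute the left-hand sides.

By the chiral Ward identity, $s\hat\Pi^{(0)}-F^2M^4/(s-M^2)$ is proportional to $\hat m^2$ times the pseudoscalar correlator, up to an $s$-independent term. That correlator and $\Pi$ have chiral limits at spacelike $s$. Power counting then shows that, through order $p^8$ and up to logarithms, $\Pi$ grows at most as $s^2$ and $\hat\Pi^{(0)}$ at most as $s$. Therefore

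$$
\begin{aligned}
\Pi(s)&=\Pi(0)+{\cal A}_2s+{\cal A}_3s^2+s^3\int_{9M^2}^\infty\frac{ds'\,\rho^{(1)}(s')}{s'^3(s'-s)},\\
\hat\Pi^{(0)}(s)&=\hat\Pi^{(0)}(0)+{\cal Z}_1s+s^2\int_{9M^2}^\infty\frac{ds'\,\bar\rho^{(0)}(s')}{s'(s'-s)},
\end{aligned}\tag{3}
$$

where the spectral functions are now those of ChPT. Only three-pion states contribute, since $G$-parity excludes even numbers of pions and five pions first appear at four loops. The values $\Pi(0)$ and $\hat\Pi^{(0)}(0)$ are contact terms in Eq. (1). They do not enter Eq. (2), and we do not determine them.

We use $\kappa=1/16\pi^2$, $\xi=\kappa M^2/F^2$, and the couplings of Ref. [3] in the shifted form

$$
\ell_1=\bar l_1-\tfrac43,\quad \ell_2=\bar l_2-\tfrac56,\quad \ell_3=\bar l_3-1,\quad \ell_4=\bar l_4-1,\quad \ell_6=\bar l_6-\tfrac13 .
$$

Each has the form $\ell_i=\ln(\Lambda_i^2/M^2)$ with $\Lambda_i$ independent of the quark mass, so their differences are mass independent. We set $M=1$ in intermediate formulae.

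We begin with the spectral functions. Write

$$
\langle\pi^a(p_1)\pi^b(p_2)\pi^c(p_3)|A^d_\mu|0\rangle=\frac iF\,\delta^{ab}\delta^{cd}\,T_{3\mu}+{\rm cyclic},
$$

and set $s_i=(q-p_i)^2$, $\delta=s_1-s_2$ and $j_i=j(s_i)$, where

$$
j(t)=2+\sigma\ln\frac{\sigma-1}{\sigma+1},\qquad \sigma=\sqrt{1-4/t}.
$$

In the rest frame of $q$, Eqs. (41)–(45) of Ref. [9] read ${\bf T}_3=-2{\bf p}_3+\xi{\bf v}$ and $(1-s)\,q\cdot T_3=s_3-1+\xi B$, with

$$
\begin{aligned}
{\bf v}={}&-s_3j_3{\bf p}_3+\Big\{j_1\Big[-\tfrac12(s_1-2){\bf p}_1+\tfrac16(s_1-4)({\bf p}_2-{\bf p}_3)\Big]+(1\leftrightarrow2)\Big\}\\
&+\tfrac13\big[-2\ell_1(s_3-2)+\ell_2(s_1+s_2-4)-6\ell_4-\ell_6s\big]{\bf p}_3-\tfrac13\ell_2\,\delta\,({\bf p}_1-{\bf p}_2),
\end{aligned}\tag{4}
$$

$$
\begin{aligned}
B={}&\tfrac12(s_3-1)(s_3+s)j_3+\Big\{j_1\Big[-\tfrac14(s+1-s_1)(s_1-2)+\tfrac1{12}(s_3-s_2)(s_1-4)\Big]+(1\leftrightarrow2)\Big\}\\
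&+\tfrac13\ell_1(s_3-2)(s_3-1-s)+\tfrac16\ell_2\big[\delta^2+s_3^2-(s-1)^2\big]-\tfrac12\ell_3s+\ell_4(s_3-1)(s+1).
\end{aligned}\tag{5}
$$

The isospin sum in the unitarity relation gives $2\sum_iT_i^\mu T_i^{\nu*}+(\sum_iT_i^\mu)(\sum_iT_i^\nu)^*$. Put $t=s_3$ and $\lambda=(s+1-t)^2-4s$, so that ${\bf p}_3^2=\lambda/4s$. Define

$$
\langle X\rangle=\int_4^{(\sqrt s-1)^2}dt\,\sigma\,\lambda^{1/2}\,X ,
$$

where $X$ is averaged over the orientation of the pair (12). The three-body phase-space integral of $X$ is $\langle X\rangle/128\pi^3s$. Using $\sum_i{\bf p}_i=0$ and $\sum_i(s_i-1)=s$, we obtain

$$
\rho^{(1)}=\frac{4\kappa^2}{3F^2s^2}\big\langle{\bf p}_3^2-\xi\,{\bf p}_3\cdot{\rm Re}\,{\bf v}\big\rangle,\qquad
\bar\rho^{(0)}=\frac{\kappa^2\big\langle(t-1)^2+\frac16s^2+\xi(2t-2+s)\,{\rm Re}\,B\big\rangle}{F^2s^3(s-1)^2}.\tag{6}
$$

In the terms with $j_1$ and $j_2$ we relabel the pions so that the argument of $j$ is $t$. With ${\bf r}=({\bf p}_1-{\bf p}_2)/2$, the angular averages are

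$$
{\bf r}\to0,\qquad {\bf r}^2\to\tfrac1{12}(t-4)(3+{\bf p}_3^2/t),\qquad \delta\to0,\qquad\delta^2\to\tfrac13\sigma^2\lambda .\tag{7}
$$

For the polynomial terms put $e=t-1-s/3$. Permutation symmetry of phase space gives $\langle e\rangle=0$, $\langle\delta^2\rangle=3\langle e^2\rangle$ and $\langle e\delta^2\rangle=-3\langle e^3\rangle$. It also allows $\delta\,({\bf p}_1-{\bf p}_2)\cdot{\bf p}_3=\delta\,({\bf p}_2^2-{\bf p}_1^2)$ to be replaced by $(s+3-3t){\bf p}_3^2$. The spin-one result is

$$
\begin{gathered}
\rho^{(1)}=\frac{\kappa^2}{F^2}\Big\{\phi+\xi\Big[\big(2\ell_4+\tfrac13\ell_6s\big)\phi+\tfrac23(\ell_1-\ell_2)\chi+\psi\Big]\Big\},\\
\phi=\frac{\langle\lambda\rangle}{3s^3},\qquad \chi=\frac{\langle(t-2)\lambda\rangle}{3s^3},\qquad
\psi=\frac1{3s^3}\Big\langle{\rm Re}\,j(t)\Big[\frac{5t^2+5t+8}{9t}\lambda+\frac23s(t-4)^2\Big]\Big\rangle .
\end{gathered}\tag{8}
$$

With $\eta=e^2+\frac5{18}s^2$, the spin-zero result is

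$$
\begin{aligned}
\bar\rho^{(0)}&=\frac{\kappa^2}{F^2s^3(s-1)^2}\big\langle\eta+\xi\,[G\,{\rm Re}\,j(t)+w]\big\rangle,\\
G&=\tfrac12\big[(3-t)s^2+2(t-1)(3t-4)s+(t-1)^2(t+2)\big]+\frac{(t-4)^2\lambda}{18t},\\
w&=\tfrac13\ell_1\big[2e^3+(s-2)e^2-\tfrac{10}{27}s^2(s-3)\big]+\tfrac13\ell_2\big[-2e^3+(4s+2)e^2-\tfrac{20}{27}s^2(s-3)\big]\\
&\quad-\tfrac56\ell_3s^2+2\ell_4(s+1)\eta .
\end{aligned}\tag{9}
$$

We shall need these functions at large $s$. To obtain the expansions, set $t=s\tau$ and use

$$
\sigma\simeq1-\frac2t,\qquad \sigma\,{\rm Re}\,j\simeq2-\ln t+\frac{4\ln t-2}{t},\qquad \lambda^{3/2}\simeq(s-t)^3-3(s^2-t^2).
$$

Two endpoints require care. In $\phi$ the lower endpoint is handled by $\int_4^T\sigma\,dt=T-2\ln T-2+o(1)$. In the last term of $\psi$ the upper endpoint is handled by subtracting from the weight $f(t)$ its value at $t=s$. Since $\int_0^{(\sqrt s-1)^2}\lambda^{1/2}dt=\frac12(s^2-1)-s\ln s$, this gives

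$$
\int dt\,f\lambda^{1/2}\simeq\int_0^sdt\,f(t)(s-t)-sf(s)\ln s-\int_0^sdt\,[f(t)-f(s)]\frac{s+t}{s-t}.
$$

The two terms of $\psi$ then contribute, respectively,

$$
\tfrac{s^2}{108}\big(\tfrac{197}{60}-\ln s\big)+s\big(\tfrac5{18}\ln s-\tfrac{145}{216}\big),\qquad
\tfrac{s^2}{54}\big(\tfrac{31}{12}-\ln s\big)+\tfrac{2s}9\big(\ln^2s-\tfrac73\ln s+\tfrac{47}{18}-\tfrac{\pi^2}3\big).
$$

For spin zero only the leading term $G\simeq s^3(-4\tau+26\tau^2+5\tau^3)/9$ is needed. Altogether,

$$
\begin{aligned}
\phi&\simeq\tfrac1{12}s-\tfrac23\ln s-\tfrac19,\qquad\qquad \chi\simeq\tfrac1{60}s^2-\tfrac7{12}s,\\
\psi&\simeq s^2\big(\tfrac{169}{2160}-\tfrac1{36}\ln s\big)+s\big(\tfrac29\ln^2s-\tfrac{13}{54}\ln s-\tfrac{59}{648}-\tfrac{2\pi^2}{27}\big),\\
\bar\rho^{(0)}&\simeq\frac{\kappa^2\xi}{F^2}\big(\tfrac{1037}{2160}-\tfrac7{36}\ln s-\tfrac1{20}\ell_1-\tfrac4{45}\ell_2+\tfrac13\ell_4\big).
\end{aligned}\tag{10}
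$$

In each case the omitted terms are smaller by a further power of $s$, up to logarithms.

Next we compute the moments. For a function $f$ let $\tilde f(z)=\int_9^\infty ds\,s^{-z}f(s)$, continued analytically in $z$. Let $f_n$ be the constant term of its Laurent series at $z=n$, which is the ordinary moment whenever that converges.

Put $D=1+y$ and $s_0=D(t+y)/y$. The condition $s>s_0$ confines $1/D$ between two roots of a quadratic, a distance $\lambda^{1/2}/s$ apart. Hence

$$
\frac{\lambda^{1/2}}s=\int_0^\infty\frac{dy}{D^2}\,\Theta(s-s_0),\qquad
\frac{\lambda^{3/2}}{s^3}=6\int_0^\infty\frac{y\,dy}{D^4}\Big(1-\frac{s_0}s\Big)\Theta(s-s_0),\tag{11}
$$

and at fixed $t$,

$$
\int\frac{ds\,\lambda^{1/2}}{s^{z+2}}=\frac1z\int_0^\infty\frac{dy\,y^z}{D^{z+2}(t+y)^z},\qquad
\int\frac{ds\,\lambda^{3/2}}{s^{z+3}}=\frac6{z(z-1)}\int_0^\infty\frac{dy\,y^z}{D^{z+3}(t+y)^{z-1}} .\tag{12}
$$

Because ${\rm Im}\,j=\pi\sigma$ and ${\rm Im}\,j^2=2\pi\sigma\,{\rm Re}\,j$, the $t$ integrals are $y$-derivatives of dispersion integrals. For example, the weight $p(t)\sigma\,{\rm Re}\,j$ produces $\frac12p(-y)j(-y)^2$. The factor $1/t$ in $\psi$ gives no pole, since $j(0)=0$. Define $R_n=\partial_y^{n-2}(y^nD^{-n-3})$ and $S_n=\partial_y^{n-1}(y^nD^{-n-2})$. Integration by parts gives, for $n\ge4$ and also for $\phi_3$,

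$$
\begin{gathered}
\phi_n=\frac2{n!}\int_0^\infty dy\,R_n\,j(-y),\qquad \chi_n=-\frac2{n!}\int_0^\infty dy\,(y+2)R_n\,j(-y),\\
\psi_n=\frac1{9\,n!}\int_0^\infty dy\Big[(y+4)^2S_n-\frac{5y^2-5y+8}{y}R_n\Big]j(-y)^2 .
\end{gathered}\tag{13}
$$

These integrals can be done exactly. With $y=4\sinh^2(\theta/2)$ one has $j(-y)=2-h$, where $h=\theta\coth(\theta/2)$ and $h^2=(y+4)\theta^2/y$. In terms of $\alpha_k=\int_0^\infty d\theta\,\theta D^{-k}$, for $k\ge2$,

$$
\int_0^\infty dy\,\frac h{D^k}=\alpha_{k-1}+3\alpha_k,\qquad \int_0^\infty dy\,\frac{\theta^2}{D^k}=\frac{2\alpha_{k-1}}{k-1}.\tag{14}
$$

Expanding $1/D$ in powers of $e^{-\theta}$ gives

$$
\alpha_1=\alpha\equiv\tfrac2{\sqrt3}\,{\rm Cl}_2(\pi/3)=1.1719536\ldots
$$

Integrating $\theta\,\partial_\theta^2\ln D$ and $\theta\,\partial_\theta^2D^{-k}$ by parts gives

$$
\alpha_2=\alpha/3,\qquad k^2\alpha_k+k(2k+1)\alpha_{k+1}-3k(k+1)\alpha_{k+2}=1\quad(k\ge1).\tag{15}
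$$

The bracket in Eq. (13) vanishes at $y=0$, has poles only at $D=0$, and decays at least as $y^{-3}$. Every moment in Eq. (13) is therefore a rational combination of $1$ and $\alpha$.

For $n=4$ the bracket equals $4yN(y)/D^9$, with $N=72-449y+215y^2+211y^3-27y^4-6y^5$. The three terms of $j^2=4-4h+h^2$ contribute $-\frac8{15}$, $\frac{17}{15}$ and $\frac{226}{405}\alpha-\frac{2089}{1620}$ to $\int dy\,yNj^2/D^9$. The first moments are

$$
\phi_3=\frac1{540},\qquad \phi_4=\frac{2\alpha}{2187}-\frac{181}{174960},\qquad \chi_4=11\phi_4,\qquad \psi_4=\frac{113\alpha}{10935}-\frac{1117}{87480}.\tag{16}
$$

Lower moments are also needed, both for $\phi$ and for the phase-space function $\Phi=\langle1\rangle/s$. Starting from $\int_4^\infty dt\,\sigma t^{-z}=4^{1-z}\,\Gamma(z-1)\Gamma(\frac32)/\Gamma(z+\frac12)$ and the dispersion relation for $j$, one finds

$$
\begin{aligned}
\int_4^\infty dt\,\sigma\,(t+y)^{-1-\epsilon}&=\frac1\epsilon-h(y)+{\cal O}(\epsilon),\\
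\int_4^\infty dt\,\sigma\,(t+y)^{-\epsilon}&=-\frac2\epsilon-2-y+\epsilon\Big(\frac{\pi^2}3-2+\int_0^yh\Big)+{\cal O}(\epsilon^2).
\end{aligned}
$$

The $y$ integrals in Eq. (12) converge uniformly near the values of $z$ concerned. With Eqs. (14) and (15) they give

$$
\phi_2=-\frac{121}{432}-\frac{2\alpha}{27},\quad \phi_1=\frac{11}{54}+\frac{\pi^2}9+\frac{10\alpha}9,\quad \Phi_2=-\frac54-\frac{2\alpha}3,\quad \Phi_3=\frac{11}{108}-\frac{2\alpha}{27}.\tag{17}
$$

The spin-zero channel involves $P=\Phi/(s-1)^2$ and $U=\phi/(s-1)^2$. The moment $P_0$ diverges only logarithmically, so it may be regulated with $(s-1)^{-\epsilon}$. We have $s_0-1=(D/y)(t+y^2/D)$ and $h(y^2/D)=(1+2/y)\ln D$. Equation (11) then gives $\tilde P(\epsilon)=1/2\epsilon+P_0+{\cal O}(\epsilon)$, with

$$
P_0=-\frac34-\int_0^\infty dy\,\frac{(y+2)\ln D}{D^3}=-2 .
$$

The other moments follow from the differential equation of the equal-mass sunset integral, Eq. (2.9) of Ref. [14]. Its discontinuity in four dimensions is

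$$
s(s-1)(s-9)\Phi''-(10s-18)\Phi'+4\Phi=0 .\tag{18}
$$

Integrating this against $s^{-2-\epsilon}/(s-1)$ gives $16P_1-60P_2+36P_3=\frac12-18\Phi_3$. By definition we also have $P_n-2P_{n-1}+P_{n-2}=\Phi_n$.

To reach $U$, differentiate $\langle\lambda\rangle$ and use $\langle e\rangle=0$, which gives $(s^3\phi)'=\frac23s(s-3)\Phi$. By Eq. (18), the solution that vanishes at threshold is $18s\phi=4(s-5)\Phi-(s-1)(s-9)\Phi'$. Hence

$$
18\tilde U(z)=(3-z)\tilde P(z)+(10z-2)\tilde P(z+1)-9(z+1)\tilde P(z+2).
$$

Solving these relations,

$$
P_1=3\alpha-\tfrac72,\quad P_2=\tfrac{16}3\alpha-\tfrac{25}4,\quad P_3=\tfrac{205}{27}\alpha-\tfrac{961}{108},\quad U_0=\tfrac{227}{72}-3\alpha,\quad U_1=\tfrac{619}{108}-\tfrac{44}9\alpha .
$$

Since $\lambda=(2s/3-e)^2-4s$, we have $\langle e^2\rangle=3s^3\phi-\frac49s^2(s-9)\Phi$. The $e^3$ terms of $w$ cancel when $\ell_1=\ell_2$. The first moment of Eq. (9), in units of $\kappa^2/F^2$, is therefore

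$$
\begin{aligned}
\bar\rho^{(0)}_1&=3U_1+4P_2-\tfrac16P_1+\xi\ell_4\big(11U_0+6U_1-\tfrac{13}9P_0+\tfrac{263}{18}P_1+8P_2\big)+\xi\,{\rm const}\\
&=\tfrac{37}6\alpha-\tfrac{65}9+\xi\ell_4\big(\tfrac{145}6\alpha-\tfrac{2101}{72}\big)+\xi\,{\rm const}.
\end{aligned}\tag{19}
$$

Here and below, "const" denotes a mass-independent quantity, which may contain differences of the $\ell_i$.

We now turn to the subtraction constants ${\cal A}_2$, ${\cal A}_3$ and ${\cal Z}_1$. Let $\Pi_A=\Pi-[F^2+\hat\Pi^{(0)}(0)]/s$ be the full spin-one function and $\Pi_V$ its vector counterpart. A subscript or superscript $0$ on $F$, $\Pi_A$ or $\Pi_V$ denotes the chiral limit. At fixed $s=-Q^2<0$, and to every loop order,

$$
\Pi_A=\Pi_A^0+2\xi\ln\frac{M^2}{\mu^2}\,\big(\Pi_V^0-\Pi_A^0\big)+M^2X(Q^2,\mu)+{\cal O}(M^4),\tag{20}
$$

where $X$ is mass independent and the remainder may contain logarithms.

To derive Eq. (20), apply the large-momentum expansion [15] in dimensional regularization. Each graph becomes a sum of terms in which a hard subgraph, containing both currents, is expanded in the mass and in the soft momenta. The expanded subgraph is a local vertex in a vacuum graph whose only scale is $M$.

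A vacuum graph with $k$ loops is at least of order $M^{2k}$. The terms with $k=0$ are analytic in the quark mass. The only nonanalytic term of order $M^2$ therefore comes from a single tadpole, $\langle\pi_a^2\rangle=\kappa M^2\ln(M^2/\mu^2)+\ldots$, attached to a vertex without derivatives or masses.

That vertex is the massless correlator in a constant pion field. Such a field is a chiral rotation through the angle $\pi_a/F_0$. To second order it turns the correlator of $A_3$ into $\Pi_A^0+(\pi_1^2+\pi_2^2)(\Pi_V^0-\Pi_A^0)/F_0^2$. Inserting the tadpole gives Eq. (20).

To use Eq. (20) we need the large-$Q^2$ form of Eq. (3). Write

$$
\frac{s^3}{s'^3(s'-s)}=\int\frac{dz}{2\pi i}\,\frac{\pi}{\sin\pi z}\,(-s)^{z-1}s'^{-z},\qquad 3<{\rm Re}\,z<4,
$$

and move the contour to the left. Suppose a spectral function $f$ contains $s^{n-1}(c_0+c_1\ln s+c_2\ln^2s)$ at large $s$. The residue at $z=n$ then contributes

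$$
-s^{n-1}\Big[f_n+c_0u+c_1\Big(\frac{u^2}2+\frac{\pi^2}6\Big)+c_2\Big(\frac{u^3}3+\frac{\pi^2u}3\Big)\Big],\qquad u=\ln\frac{Q^2}{M^2}.\tag{21}
$$

The same formula, with $n=1$, applies to $[\hat\Pi^{(0)}(s)-\hat\Pi^{(0)}(0)]/s$. In the spin-one channel we choose the mass-independent point $Q^2=\mu^2=\Lambda_6^2$, so that $u=\ell_6$. All coefficients below are in units of $\kappa^2/F^2$.

For $n=3$, Eqs. (8) and (10) give

$$
c_0=\xi\big[\tfrac1{36}\ell_6+\tfrac1{90}(\ell_1-\ell_2)+\tfrac{169}{2160}\big],\qquad c_1=-\tfrac1{36}\xi,\qquad f_3=(1+2\xi\ell_4)\phi_3+\xi\big(\tfrac13\ell_6\phi_2+{\rm const}\big).
$$

The total coefficient of $s^2$ must have a chiral limit. It is therefore a constant times $\kappa^3/F^4$, which fixes ${\cal A}_3$ up to that constant.

For $n=2$ the same equations give

$$
\begin{gathered}
c_0=\tfrac1{12}(1+2\xi\ell_4)-\xi\big[\tfrac1{27}\ell_6+\tfrac7{18}(\ell_1-\ell_2)+\tfrac{59}{648}+\tfrac{2\pi^2}{27}\big],\qquad c_1=-\xi\big(\tfrac29\ell_6+\tfrac{13}{54}\big),\\
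c_2=\tfrac29\xi,\qquad f_2=(1+2\xi\ell_4)\phi_2+\xi\big(\tfrac13\ell_6\phi_1+{\rm const}\big).
\end{gathered}
$$

Equation (20) now requires the two-loop correlators. The $s$-dependent part of the two-loop vector function [16], in the two-flavor form of Ref. [8], is

$$
\frac{\kappa^2s}{F^2}\Big[\frac{(\sigma^2j+\ell_6)^2}{18}+k_V\Big],
$$

with $\sigma$ and $j$ evaluated at $s$. The constant $k_V$ is of order $p^6$, and equals $-4c_{56}^q-2(l_6^q)^2$ in the notation of Ref. [8]. It is fixed by the two-loop vector sum rule

$$
{\cal V}_2\equiv\int ds\,\frac{\rho_V}{s^2}=\frac{\kappa}{30M^2}+\frac{\kappa^2}{F^2}\Big[\frac{(\ell_6-\frac23)^2}{18}+k_V\Big].\tag{22}
$$

We define $k_A$ in the same way, by the two-loop value ${\cal A}_2=(\kappa^2/F^2)(\ell_6/12+k_A)$. With $L=\ln(Q^2/\Lambda_6^2)$, the terms linear in $s$ in the chiral limit are

$$
\Pi_V^0:\ \frac{\kappa^2s}{F_0^2}\Big[k_V+\frac{(2-L)^2}{18}\Big],\qquad\qquad \Pi_A^0:\ \frac{\kappa^2s}{F_0^2}\Big[k_A-\phi_2-\frac L{12}\Big].\tag{23}
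$$

Since $F^2/F_0^2=1+2\xi(\ell_4+1)$, Eq. (20) at $L=0$ requires the total coefficient of $s$ to be

$$
(1+2\xi\ell_4)(k_A-\phi_2)-2\xi\ell_6\big(\tfrac29+k_V-k_A+\phi_2\big)+\xi\,{\rm const}.\tag{24}
$$

This fixes ${\cal A}_2$.

For ${\cal Z}_1$ we take $Q^2=\Lambda_4^2$, so that $u=\ell_4$, and insert Eq. (19) and the last line of Eq. (10) into Eq. (21). The total coefficient of $s$ in $\hat\Pi^{(0)}$ must be a constant times $\kappa^3M^4/F^4$, because the pseudoscalar correlator has a chiral limit.

Restoring $M$ and using Eqs. (16) and (17), we arrive at the three-loop sum rules:

$$
\begin{aligned}
\int ds\,\frac{\rho^{(1)}}{s^2}=\frac{\kappa^2}{F^2}\Big\{&(1+2\xi\ell_4)\Big(\frac{\ell_6}{12}+k_A\Big)+\xi k_2\\
&-\xi\ell_6\Big[\frac{\ell_6^2}{27}+\frac{17\ell_6}{108}+\frac7{18}(\ell_1-\ell_2)+2(k_V-k_A)-\frac5{54}-\frac{14\alpha}{27}\Big]\Big\},
\end{aligned}\tag{25}
$$

$$
\int ds\,\frac{\rho^{(1)}}{s^3}=\frac{\kappa^2}{F^2M^2}\Big\{\frac{1+2\xi\ell_4}{540}+\xi\ell_6\Big[\frac{\ell_6}{72}+\frac{\ell_1-\ell_2}{90}-\frac{49}{3240}-\frac{2\alpha}{81}\Big]+\xi k_3\Big\},\tag{26}
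$$

$$
\int ds\,\frac{\rho^{(1)}}{s^n}=\frac{\kappa^2}{F^2M^{2n-4}}\Big\{\phi_n+\xi\Big[2\ell_4\phi_n+\frac{\ell_6}3\phi_{n-1}+\frac23(\ell_1-\ell_2)\chi_n+\psi_n\Big]\Big\}\qquad(n\ge4),\tag{27}
$$

$$
\int ds\,\frac{\bar\rho^{(0)}}{s}=\frac{\kappa^2M^2}{F^2}\Big\{\frac{37\alpha}6-\frac{65}9+\xi\ell_4\Big[\frac{17\ell_4}{72}-\frac{\ell_1}{20}-\frac{4\ell_2}{45}+\frac{145\alpha}6-\frac{61993}{2160}\Big]+\xi k_1\Big\}.\tag{28}
$$

The corrections are of order $\xi^2$ inside the braces. The numbers $k_1$, $k_2$ and $k_3$ are mass independent and contain the ${\cal O}(p^8)$ couplings. All dependence on the pion mass is thus explicit, down to the single logarithms.

For $n\ge2$, the left-hand side ${\cal Z}_n$ of Eq. (2) is the convergent moment of Eq. (9) and involves only $\ell_1,\ldots,\ell_4$. Let ${\cal V}_n$ denote the vector moments, which are known to three loops from Refs. [7,8]. The vector-minus-axialvector sum rules of Ref. [4] with $n\ge1$ derivatives then follow at three loops as ${\cal V}_{n+1}-{\cal A}_{n+1}-{\cal Z}_{n+1}-F^2/M^{2n+2}$.

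The calculation admits several checks. First, the logarithm $-(\kappa^2/12F^2)\ln M^2$ in the two-loop part of Eq. (25) is the pion logarithm of Ref. [4].

Second, $\ln M^2$ must cancel in the leading high-energy terms of both spectral functions. It does so in $\ell_6s\phi/3+\psi$, and it does so in $\bar\rho^{(0)}$ because $\frac13-\frac1{20}-\frac4{45}=\frac7{36}$.

Third, we imposed Eq. (20) at one value of $Q^2$ only, so its imaginary part is an independent test. From Eqs. (8) and (10), the coefficient of $(\kappa^3M^2s/F_0^4)\ln M^2$ in $\rho^{(1)}$ is

$$
\frac29\ln\frac{\Lambda_6^2}s+\frac1{27}+\frac{13}{54}.
$$

Equations (20) and (23) predict

$$
2\Big[\frac19\Big(2+\ln\frac{\Lambda_6^2}s\Big)-\frac1{12}\Big].
$$

Both equal $\frac29\ln(\Lambda_6^2/s)+\frac5{18}$. This test relates the three-pion state at one loop to the two-pion state in the vector channel.

As an application, consider the use of the $n=2$ sum rule to determine an ${\cal O}(p^6)$ coupling, as proposed in Ref. [4]. Equation (25) shows that at the next order this determination depends on the vector channel through $k_V$. To estimate the effect, take $M=139.6$ MeV, $F=92.2$ MeV and the standard values $\bar l_1=-0.4$, $\bar l_2=4.3$, $\bar l_4=4.4$, $\bar l_6=16.0$ [17]. Choose $k_2$ so that the three-loop coefficient vanishes when $M$ in the logarithms is set to $0.77$ GeV. Eliminating $k_A$ and $k_V$ with the two-loop sum rules, we find the three-loop term

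$$
\delta{\cal A}_2\simeq0.20\,{\cal A}_2-0.10\,{\cal V}_2+0.0008~{\rm GeV}^{-2}.\tag{29}
$$

The values ${\cal V}_2=0.08~{\rm GeV}^{-2}$ and ${\cal A}_2=0.015~{\rm GeV}^{-2}$ are typical of resonance saturation. They give a correction of about $-25\%$. This is only an illustration, since it depends on the choice of $k_2$.

Convergence at the physical mass is slow in the higher moments as well, because $\bar l_6$ is large. In Eq. (27) with $n=4$, the three-loop term is about three times the two-loop one. Two-loop estimates of these moments are therefore unreliable at the physical pion mass.

In summary, the two-flavor axialvector propagator has been obtained to three loops up to contact terms, together with every purely axialvector sum rule in Eq. (2). We have not treated the three-flavor theory or the Das–Mathur–Okubo sum rule, which requires $\Pi(0)$. Nor have we expressed $k_1$, $k_2$ and $k_3$ in a particular basis of ${\cal O}(p^8)$ operators.
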